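\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\title{Quadratic Forms and the Relativistic Heun (van Diejen) Operators.\\
A Short Proof of Commutativity and $E_8$ Spectral Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Diejen's 8-coupling difference operator has a modular partner that commutes
with it. Ruijsenaars proved that the two give rise to commuting self-adjoint
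operators, that these have the eigenvectors of an explicit integral operator,
and that their spectra are invariant under the Weyl group of $E_8$. We give a
short proof of these results. Both self-adjoint operators are obtained from one
quadratic form construction on a Hardy space. Their relation to the integral
operator is immediate when the coupling sum is sufficiently negative, and it
extends to the remaining couplings by analyticity. The proof also shows that the
operator with the larger step size is bounded below and has compact resolvent.
\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{s1}

This paper is concerned with the main results of Part~IV~\cite{IV} of
Ruijsenaars' series on Hilbert--Schmidt (HS) operators and elliptic
Calogero--Moser systems. They deal with the Hilbert space theory of van Diejen's
analytic difference operator (A$\Delta$O)~\cite{vD} in one variable. We begin by
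fixing the setting, mostly in the notation of~\cite{IV}.

The period parameters and the Hilbert space are
\[
r,a_+,a_->0,\quad a=\tfrac12(a_++a_-),\quad a_s=\min(a_+,a_-),\quad
a_l=\max(a_+,a_-),\quad \cH=L^2([0,\pi/2r],dx).
\]
Inner products are linear in the second slot. A sign $\pm$ inside the argument
of a function means a product over both signs, so that $F(u\pm v)=F(u+v)F(u-v)$.
For a coupling vector $\gamma=(\gamma_0,\dots,\gamma_7)\in\mathbb C^8$ and
$\delta=+,-$, the A$\Delta$Os are
\begin{gather}
A_\delta(\gamma;x)=V_\delta(x)e^{-ia_{-\delta}d/dx}
 +V_\delta(-x)e^{ia_{-\delta}d/dx}+V_{b,\delta}(x),\\
\cA_\delta(\gamma;x)=c(\gamma;x)^{-1}A_\delta(\gamma;x)\,c(\gamma;x),\qquad
c(\gamma;x)=\frac{\prod_{\mu=0}^7G(x-i\gamma_\mu)}{G(2x+ia)}.
\end{gather}
Here $G$ is the elliptic gamma function (Appendix~\ref{sA}), and the
coefficients are given by \eqref{V} and \eqref{Vb}. With $\zeta=(1,\dots,1)$, put
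\[
\sigma=\sigma(\gamma)=-\tfrac14\sum_\mu\gamma_\mu,\qquad
J\gamma=\gamma+\sigma\zeta,\qquad \gamma'=-J\gamma .
\]
The map $J$ is the reflection in the $E_8$ root $\zeta/2$. We have
$\gamma''=\gamma$ and $\sigma(\gamma')=\sigma(\gamma)$.

As in \cite{IV}, the algebraic input is the known kernel identity
\begin{equation}\label{kid}
A_\delta(\gamma;x)\cS(x,y)=A_\delta(\gamma';y)\cS(x,y),\qquad
\cS(x,y)=G(\pm x\pm y-ia+i\sigma).
\end{equation}
It is an identity of meromorphic functions, valid for all $\gamma\in\mathbb C^8$.
It comes from Part~I~\cite{I}; see (3.36) there, and (3.53)--(3.58) for the
present choice of additive constant in $V_{b,\delta}$. See also~\cite{KNS}.
Apart from textbook analysis, \eqref{kid} is the only result we use without
proof.

We call $\gamma$ \emph{admissible} when
\[
\im\gamma_\mu\in(\pi/2r)\mathbb Z,\quad\mu=0,\dots,7,\qquad
\sum_\mu\im\gamma_\mu=0 .
\]
This is assumed from now on. It includes both coupling regimes of~\cite{IV}, and
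it makes $\sigma$ real. The vector $g=\re\gamma$ will vary over the open convex
polytopes
\[
\tilde\Pi=\{g:\ \max_\mu|g_\mu|<a\},\qquad
\Pi_+=\{g:\ g,g'\in\tilde\Pi,\ \sigma>0\},\qquad
\Pi_r=\{g\in\Pi_+:\ \sigma<a\}.
\]
For $g\in\Pi_+$ there are HS operators on $\cH$ given by
\begin{equation}
(\cI(\gamma)f)(x)=\int_0^{\pi/2r}
\frac{\cS(x,y)}{c(\gamma;x)c(\gamma';-y)}f(y)\,dy,\qquad
\cT(\gamma)=\cI(\gamma)\cI(\gamma').
\end{equation}
Finally, every statement about the operator with index $\delta$ presupposes
\begin{equation}\label{ratio}
a_{-\delta}/a_\delta\notin\mathbb Z .
\end{equation}
For the operator with step size $a_s$ this says $a_s\ne a_l$. For the one with
step size $a_l$ it says $a_l/a_s\notin\mathbb Z$.

\begin{Theorem}\label{main}
For $g\in\tilde\Pi$ there are self-adjoint operators $\hA_\delta(\gamma)$ on
$\cH$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\hA_\delta(\gamma)$ is bounded below and has compact resolvent.
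Its eigenvectors extend to meromorphic eigenfunctions of $\cA_\delta(\gamma;x)$
with the same eigenvalues. If $w\in W(D_8)$ and $w\gamma$ is admissible, then
$\hA_\delta(w\gamma)=\hA_\delta(\gamma)$.

\item[\rm(ii)] Let $g\in\Pi_r$. The linear span $\cC(\gamma)$ of the
eigenvectors of $\cT(\gamma)$ is a core for $\hA_\delta(\gamma)$, on which it
acts as $\cA_\delta(\gamma;x)$. There is an orthonormal base (ONB) of joint
eigenvectors of $\cT(\gamma)$ and $\hA_\delta(\gamma)$. For
$a_l/a_s\notin\mathbb Z$, a single ONB diagonalizes $\cT(\gamma)$,
$\hA_+(\gamma)$ and $\hA_-(\gamma)$, so that these operators commute.

\item[\rm(iii)] Let $\|g\|_2<a$. If $\gamma$ is real and $w\in W(E_8)$, then
$\hA_\delta(w\gamma)$ and $\hA_\delta(\gamma)$ are unitarily equivalent, by a
unitary that does not depend on $\delta$. For non-real $\gamma$ the same holds
when $w\gamma$ is reached from $\gamma$, through admissible vectors, by repeated
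use of $J$ and of elements of $W(D_8)$.
\end{enumerate}
\end{Theorem}

In \cite{IV} the self-adjoint operators are defined as the closures of the
A$\Delta$Os on $\cC(\gamma)$, and the definition is extended by
$W(D_8)$-invariance. By (i) and (ii) they coincide with ours. Thus (ii) contains
Theorems~4.3 and~5.3 of~\cite{IV}, and (iii) contains Theorems~6.3 and~6.4.
Theorem~\ref{main} says a little more. It allows $\gamma=0$, and it allows
$a_l=2a_s$ for the smaller step size. It also shows that the operator with the
larger step size is bounded below and unbounded above; both questions were left
open in~\cite{IV}. The large-$n$ asymptotics in \cite[Section~7]{IV} is a
separate topic, which we do not take up.

The proof in \cite{IV} starts from the eigenvectors of $\cT(\gamma)$. These are
continued in $x$ by moving contours across the poles of $\cS$, and the resulting
residues are controlled by an induction with many cases. Further residue
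calculations, carried out separately for the two step sizes, then show that
$\cI(\gamma)$ intertwines the A$\Delta$Os. Two ideas allow us to omit all of this.

First, we construct $\hA_\delta(\gamma)$ without the integral operator, from a
quadratic form on a Hardy space. The form contains finitely many point
evaluations. They force the eigenvectors to satisfy the linear relations needed
for symmetry, just as a boundary term in the Dirichlet form forces a Robin
condition. The construction is the same for both step sizes.

Second, we continue analytically in the couplings instead of in $x$. On $\Pi_r$
one always has $\sigma<a_l$, so that a shift by $ia_l$ crosses poles of $\cS$.
The larger polytope $\Pi_+$, however, contains points with $\sigma>a_l$. There no
such pole is crossed, and intertwining follows at once from \eqref{kid}. In weak
form it is an identity between integrals over a real square, and so it persists
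on all of $\Pi_+$.

Several ingredients are due to Ruijsenaars, and we rederive them where they are
needed. The similarity transformation \eqref{C}, the relations \eqref{bc} and the
calculation in Lemma~\ref{L31} come from~\cite{IV}. The expression \eqref{q}
appears after Lemma~5.1 there, as an expectation value on $\cC(\gamma)$, but it
is not used to define an operator. Lemma~\ref{L33} is an instance of the
positivity criterion in~\cite{Pos}. Section~\ref{s5} and Appendix~\ref{sB} follow
arguments in~\cite{IV}. Relations similar to \eqref{bc} were used earlier by
Chalykh~\cite{Ch} for integer couplings. Laptev, Schimmer and
Takhtajan~\cite{LST} used quadratic forms to prove discreteness of spectrum for
other difference operators, on the real line. Passing from a kernel identity to
an intertwining relation is standard when no poles interfere; see \cite{AN,RR}.
In particular, Atai and Noumi~\cite{AN} relate integral transforms of van Diejen
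eigenfunctions to $W(E_8)$, citing \cite{IV} for the Hilbert space results. We
know of no earlier proof of those results besides the one in~\cite{IV}.

The three parts of Theorem~\ref{main} are proved in Sections~\ref{s2}, \ref{s4}
and~\ref{s5}, with Section~\ref{s3} supplying the intertwining relation.
Appendix~\ref{sA} lists the special function formulas we use.
Corollary~\ref{C51} and Appendix~\ref{sB} recover Theorems~5.6, 6.2 and the
entireness assertion of Theorem~4.4 in~\cite{IV}. They are not needed for
Theorem~\ref{main}.

\section{The operators $\hA_\pm(\gamma)$, $g\in\tilde\Pi$}\label{s2}

\subsection{Preliminaries}

In this section and the next we fix $\delta$ and drop it from the notation. We
write
\[
\alpha=a_{-\delta},\qquad \beta=a_\delta,\qquad
\omega_j=\omega+ij\beta/2,\qquad \omega\in\{0,\pi/2r\},\quad j\in\mathbb Z .
\]
Thus $\alpha$ is the step size, and $\alpha/\beta\notin\mathbb Z$. In terms of
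the theta function $R=R_\delta$ of Appendix~\ref{sA}, the coefficients are
\begin{gather}
V(x)=\frac{\prod_\mu R(x-i\gamma_\mu-i\alpha/2)}
{R(2x+i\beta/2)R(2x-i\alpha+i\beta/2)}=\frac{c(x)}{c(x-i\alpha)},\label{V}\\
V_b(x)=\sum_{\omega}\sum_{j=0,1}
\frac{e^{-2jr\beta}\prod_\mu e^{jr\gamma_\mu}R(i\gamma_\mu-\omega_j)}
{2R(ia)R(i\alpha/2-i\beta/2)}\cdot
\frac{R(x-\omega_j\pm i\beta/2)}{R(x-\omega_j\pm ia)}.\label{Vb}
\end{gather}
(The formula for $V_b$ in \cite[Section~3]{IV} contains a parameter on which it
does not depend. We have set this parameter equal to $i\alpha/2$.)

The last fraction in \eqref{Vb} is even, elliptic with periods $\pi/r$ and
$i\beta$, and real on $\mathbb R$. Since $\alpha/\beta\notin\mathbb Z$, it has no
real poles, and its coefficient is finite. This coefficient is real by
admissibility. By \eqref{Rade}, the factor
$e^{jr\gamma_\mu}R(i\gamma_\mu-\omega_j)$ is even or odd in $\gamma_\mu$, with a
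parity that does not depend on $\mu$. Hence $V_b$ is invariant under permutations
and even sign changes of $\gamma$, that is, under $W(D_8)$.

From \eqref{V} and \eqref{Rade} we also get
\begin{equation}\label{Vper}
\cA=e^{-i\alpha d/dx}+V(-x)V(x+i\alpha)e^{i\alpha d/dx}+V_b(x),\qquad
V(x+i\beta)=e^{8r(\sigma-a)}V(x).
\end{equation}
So the coefficients of each of $\cA_+$, $\cA_-$ are periodic under the shifts of
the other. Therefore these two A$\Delta$Os commute on meromorphic functions.

We now replace $f\in\cH$ by $H=Cf$, where
\begin{equation}\label{C}
P(x)=\prod_\mu E(\pm x+i\gamma_\mu),\qquad
C(x)=c(x)P(x)=\frac{\prod_\mu E(x\pm i\gamma_\mu)}{G(2x+ia)} .
\end{equation}
The function $C$ is $W(D_8)$-invariant, and admissibility gives
$\overline{C(x)}=C(-\bar x)$. Put
\[
\rho(x)=\frac1{C(x)C(-x)},\qquad m(x)=\frac1{C(x)C(-x-i\alpha)} .
\]
Then $f\mapsto Cf$ is unitary from $\cH$ onto
$\cH_\gamma=L^2([0,\pi/2r],\rho\,dx)$. Since $P$ is even, \eqref{V} shows that
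$A^H=C\cA C^{-1}=PAP^{-1}$ is given by
\begin{equation}\label{AH}
\rho(x)(A^HH)(x)=m(x)H(x+i\alpha)+m(-x)H(x-i\alpha)+\rho(x)V_b(x)H(x).
\end{equation}
The only poles we shall have to cross belong to the finite set
\[
\Xi=\{\omega_j-i\alpha/2:\ \omega\in\{0,\pi/2r\},\ 1\le j<\alpha/\beta\}.
\]
It lies in the strip $-\alpha/2<\im x<0$, and it is empty for the smaller step
size.

\begin{Lemma}\label{L21}
Let $g\in\tilde\Pi$. Then $\rho$ is real-analytic on $\mathbb R$, and positive
except for double zeros on $(\pi/2r)\mathbb Z$. In the strip
$-\alpha/2\le\im x\le0$, modulo $\pi/r$, the function $m$ has simple zeros at $0$
and $\pi/2r$, simple poles at the points of $\Xi$, and no other zeros or poles.
It is positive for $\im x=-\alpha/2$, and the numbers
$d_\xi=-2\pi i\Res_\xi m$, $\xi\in\Xi$, are real.
\end{Lemma}

\begin{proof}
As $|g_\mu|<a$, the $E$-factors of $C$ have no zeros for $\im x\le0$. In this
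half plane $1/C$ thus has the zeros and poles of $G(2x+ia)$. These are simple
zeros at the points $\omega$, and poles at $\omega-i(k\alpha+j\beta)/2$, one for
each pair $j,k\ge1$. For $x$ in the strip, $1/C(x)$ contributes the zeros and no
poles, because $a>\alpha/2$. The factor $1/C(-x-i\alpha)$ contributes only the
poles with $k=1$ and $j\beta\le\alpha$, which gives $\Xi$. Finally,
$\overline{C(x)}=C(-\bar x)$ implies that $\rho=|C|^{-2}$ on $\mathbb R$, that
$m=|C|^{-2}$ for $\im x=-\alpha/2$, and that $m$ is real on the lines
$\re x=\omega$.
\end{proof}

Let $\int_{(t)}$ denote the integral over one period $\pi/r$ of the line
$\im x=t$. If $u$ is $\pi/r$-periodic and holomorphic near the strip of the
lemma, Cauchy's theorem gives
\begin{equation}\label{cauchy}
\int_{(0)}mu\,dx=\int_{(-\alpha/2)}mu\,dx+\sum_{\xi\in\Xi}d_\xi u(\xi).
\end{equation}

\subsection{A symmetry domain and its quadratic form}

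Let $D(\gamma)$ consist of the even $\pi/r$-periodic functions that are
holomorphic near the closed strip $|\im x|\le\alpha$ and satisfy
\begin{equation}\label{bc}
H(\xi+i\alpha)=\kappa_\xi(\gamma)H(\xi),\qquad \xi\in\Xi .
\end{equation}
Here, for $\xi=\omega_j-i\alpha/2$,
\begin{equation}\label{kappa}
\kappa_\xi(\gamma)=e^{4jr(\sigma-a)}\prod_{\mu=0}^7\prod_{k=1}^j
\big(1-e^{-2ir\omega+2r\gamma_\mu+(j+1-2k)r\beta}\big).
\end{equation}
This choice is dictated by the kernel function, as Lemma~\ref{L31} will show. For
now it matters only that $\kappa_\xi$ is real and $W(D_8)$-invariant. To see the
invariance, write $e^{4jr\sigma}=\prod_\mu e^{-jr\gamma_\mu}$. A sign change of
one $\gamma_\mu$ then multiplies $\kappa_\xi$ by the sign $(-e^{2ir\omega})^j$.
By \eqref{AH} and Lemma~\ref{L21}, $A^H$ maps $D(\gamma)$ into $\cH_\gamma$.

Next, let $X$ be the Hardy space of the functions
\[
H(x)=\sum_{n\in\mathbb Z}h_ne^{2inrx},\qquad h_{-n}=h_n,\qquad
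\|H\|_X^2=\sum_n|h_n|^2e^{2|n|r\alpha}<\infty .
\]
They are holomorphic for $|\im x|<\alpha/2$ and have $L^2$ boundary values. The
functions $\cos2nrx$ span a dense subspace of $X$ and of $\cH_\gamma$. On $X$ we
define the Hermitian form
\begin{equation}\label{q}
q(\phi,H)=\int_{(-\alpha/2)}m(x)\overline{\phi(x+i\alpha)}H(x+i\alpha)\,dx
+\sum_{\xi\in\Xi}d_\xi\kappa_\xi\overline{\phi(\xi)}H(\xi)+(\phi,V_bH),
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $\cH_\gamma$. For $\phi=\cos2nrx$
this reads
\begin{equation}\label{qcos}
q(\phi,H)=\int_{(-\alpha/2)}m(x)\phi(x)H(x+i\alpha)\,dx
+\sum_{\xi\in\Xi}d_\xi\kappa_\xi\phi(\xi)H(\xi)+(\phi,V_bH).
\end{equation}

\begin{Lemma}\label{L22}
The form $q$ is closed and bounded below in $\cH_\gamma$, and the embedding
$X\subset\cH_\gamma$ is compact. Moreover,
\begin{equation}\label{green}
q(\phi,H)=(\phi,A^HH),\qquad \phi\in X,\quad H\in D(\gamma).
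\end{equation}
In particular, $A^H$ is symmetric on $D(\gamma)$.
\end{Lemma}

\begin{proof}
The unit ball of $X$ is a normal family on $|\im x|<\alpha/2$, so the embedding
is compact. For the same reason, each $\epsilon>0$ admits a constant $M_\epsilon$
with
\[
|H(\xi)|\le\epsilon\|H\|_X+M_\epsilon\|H\|,\qquad H\in X,\quad\xi\in\Xi .
\]
Indeed, if this failed, some sequence in the unit ball would converge locally
uniformly to a holomorphic function that vanishes on $\mathbb R$ but not at
$\xi$. Since $m$ is positive on the integration line and $H$ is even, the first
term of $q(H,H)$ is equivalent to $\|H\|_X^2$. Hence so is $q(H,H)+M\|H\|^2$ for
large $M$. This proves the first assertion.

By density, it suffices to prove \eqref{green} for $\phi=\cos2nrx$. From
\eqref{AH} and evenness,
\[
(\phi,A^HH)=\int_{(0)}m(x)\phi(x)H(x+i\alpha)\,dx+(\phi,V_bH).
\]
By \eqref{cauchy} and \eqref{bc}, this equals \eqref{qcos}.
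\end{proof}

The representation theorem for closed semibounded forms
\cite[Chapter~VI, \S2]{Ka} now yields a semibounded self-adjoint operator
$\hat A^H$ on $\cH_\gamma$. By definition, $\hat A^HH=u$ means that $H\in X$ and
$q(\phi,H)=(\phi,u)$ for all $\phi\in X$. Its resolvent is compact because the
embedding is. We set
\[
\hA_\delta(\gamma)=C^{-1}\hat A^HC .
\]

\subsection{Holomorphy of the eigenvectors for $|\im x|\le\alpha$}

So far the eigenvectors are only known to be holomorphic for
$|\im x|<\alpha/2$. A comparison of Fourier coefficients doubles the width of
this strip, and produces \eqref{bc} at the same time.

\begin{Lemma}\label{L23}
If $\hat A^HH=\lambda H$, then $H\in D(\gamma)$. Moreover, $H$ extends to a
meromorphic solution of $A^HH=\lambda H$ on $\mathbb C$.
\end{Lemma}

\begin{proof}
Choose a polynomial $L$ in $e^{2irx}$ with $L(\xi)=\kappa_\xi H(\xi)$ for all
$\xi\in\Xi$, and put
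\begin{gather*}
\Psi(x)=m(x)\big(H(x+i\alpha)-L(x)\big),\\
\Theta(x)=(\lambda-V_b(x))\rho(x)H(x)-m(x)L(x)-m(-x)L(-x).
\end{gather*}
The function $\Theta=\sum\theta_ne^{2inrx}$ is even and holomorphic near
$\mathbb R$, so $\theta_n$ decays exponentially. By Lemma~\ref{L21}, $\Theta$
vanishes at $0$ and $\pi/2r$. The function $\Psi=\sum\psi_ne^{2inrx}$ is
holomorphic in a thin strip just below the line $\im x=-\alpha/2$, and it has
$L^2$ boundary values on that line. As this strip lies in the lower half plane,
$\psi_n$ decays exponentially for $n\to+\infty$.

Now take $\phi=\cos2nrx$ in $q(\phi,H)=\lambda(\phi,H)$. Using \eqref{qcos}, and
\eqref{cauchy} with $u=\phi L$, we obtain
\[
\int_{(-\alpha/2)}\phi\Psi\,dx=\frac12\int_{(0)}\phi\,\Theta\,dx,
\qquad\text{that is,}\qquad \psi_n+\psi_{-n}=\theta_n .
\]
Hence $\psi_n$ decays exponentially for $n\to-\infty$ too. The series for $\Psi$
therefore converges near $\mathbb R$, and so in the whole strip between. It
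continues $\Psi$ holomorphically to a neighbourhood of
$-\alpha/2\le\im x\le0$, and near $\mathbb R$ we have
\begin{equation}\label{PsiTheta}
\Psi(x)+\Psi(-x)=\Theta(x).
\end{equation}
In particular, $\Psi$ vanishes at $0$ and $\pi/2r$, the two simple zeros of $m$.
Consequently
\[
H(x+i\alpha)=L(x)+\Psi(x)/m(x)
\]
is holomorphic near $-\alpha/2\le\im x\le0$. By evenness, $H$ is holomorphic near
$|\im x|\le\alpha$. Since $1/m$ vanishes on $\Xi$, we get
$H(\xi+i\alpha)=L(\xi)=\kappa_\xi H(\xi)$. Thus $H\in D(\gamma)$.

By \eqref{AH}, equation \eqref{PsiTheta} says that $A^HH=\lambda H$. Solving this
equation for $H(x+i\alpha)$ or $H(x-i\alpha)$, we can continue $H$
meromorphically to $\mathbb C$ in steps of size $\alpha$.
\end{proof}

Since $C$, $V_b$ and $\kappa_\xi$ are $W(D_8)$-invariant, so is the whole
construction. This completes the proof of Theorem~\ref{main}(i).

\section{The HS operators $\cI(\gamma)$, $g\in\Pi_+$}\label{s3}

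We write $\rho'$ and $P'$ for the functions belonging to $\gamma'$. The
transformation $f\mapsto Cf$ turns $\cI(\gamma)$ into the operator
$I\colon\cH_{\gamma'}\to\cH_\gamma$ given by
\[
(IF)(x)=\int_0^{\pi/2r}K(x,y)F(y)\rho'(y)\,dy,\qquad K(x,y)=P(x)\cS(x,y)P'(y).
\]
For real $y$, the function $\cS(x,y)$ is holomorphic for $|\im x|<\sigma$. The
kernel $K$ is real-valued and real-analytic in
$(g,x,y)\in\Pi_+\times\mathbb R^2$, and $P$, $P'$ are positive on $\mathbb R$. As
$\cS$ is symmetric, it follows that $\cI(\gamma)$ is HS with
$\cI(\gamma)^*=\cI(\gamma')$.

We first consider couplings for which the poles of $\cS$ are out of reach of the
shifts.

\begin{Lemma}\label{L31}
Let $g\in\Pi_+$ and $\sigma>\alpha$. Then $K(\cdot,y)\in D(\gamma)$ for real $y$,
and $K(x,\cdot)\in D(\gamma')$ for real $x$.
\end{Lemma}

\begin{proof}
By symmetry we need only check \eqref{bc} for $K(\cdot,y)$. Let
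$\xi=\omega_j-i\alpha/2$, and note that $-\omega_j\equiv\omega-ij\beta/2$ modulo
$\pi/r$. From \eqref{Gade} and \eqref{Rade} we get, for generic $\gamma$ and $y$,
\begin{gather*}
\frac{\cS(\xi+i\alpha,y)}{\cS(\xi,y)}
=\frac{R(\omega_j\pm y+i\sigma-ia)}{R(-\omega_j\pm y+i\sigma-ia)}
=e^{4jr(\sigma-a)},\\
\frac{P(\xi+i\alpha)}{P(\xi)}
=\prod_\mu\frac{Q(\omega_j+i\gamma_\mu)}{Q(-\omega_j+i\gamma_\mu)}
=\prod_\mu\prod_{k=1}^j\big(1-e^{-2ir\omega+2r\gamma_\mu+(j+1-2k)r\beta}\big).
\end{gather*}
Thus $K(\xi+i\alpha,y)=\kappa_\xi K(\xi,y)$. By continuity this holds without the
genericity assumption.
\end{proof}

The next lemma is the intertwining relation. The restriction $\sigma>\alpha$
occurs only in its proof.

\begin{Lemma}\label{L32}
For all $g\in\Pi_+$, $H\in D(\gamma)$ and $F\in D(\gamma')$ we have
\begin{equation}\label{weak}
(A^H(\gamma)H,\,IF)=(H,\,IA^H(\gamma')F).
\end{equation}
\end{Lemma}

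\begin{proof}
Suppose first that $\sigma>\alpha$. By Lemmas~\ref{L22} and~\ref{L31} we may move
the A$\Delta$Os onto $K$. They preserve real-valuedness on $\mathbb R$, since
$\overline{m(x)}=m(-x)$ there. The difference of the two sides of \eqref{weak}
therefore equals
\[
\int_0^{\pi/2r}\!\!\int_0^{\pi/2r}\overline{H(x)}F(y)
\big[A^H(\gamma;x)K(x,y)-A^H(\gamma';y)K(x,y)\big]\rho(x)\rho'(y)\,dx\,dy .
\]
This vanishes by \eqref{kid}.

For the general case, denote the given coupling vector by $\gamma^0$, and let $g$
vary over $\Pi_+$ with $\im\gamma$ fixed. At the points $\xi$ and $\xi+i\alpha$,
the function $\cos2rx$ takes the values $e^{2ir\omega}\cosh r(\alpha-j\beta)$ and
$e^{2ir\omega}\cosh r(\alpha+j\beta)$. As $\xi$ runs through $\Xi$, all of these
are distinct. So there are polynomials $L_\xi$ in $\cos2rx$ that equal $1$ at
$\xi+i\alpha$ and vanish at the other points of $\Xi\cup(\Xi+i\alpha)$. Then
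\[
H_g=H+\sum_{\xi\in\Xi}\big(\kappa_\xi(\gamma)-\kappa_\xi(\gamma^0)\big)H(\xi)L_\xi
\]
belongs to $D(\gamma)$, and it equals $H$ for $\gamma=\gamma^0$. Define
$F_g\in D(\gamma')$ in the same way, and let $\Delta(g)$ be the difference of the
two sides of \eqref{weak} for $H_g$ and $F_g$.

By \eqref{AH}, $\Delta(g)$ is the integral over $[0,\pi/2r]^2$ of a function that
is real-analytic in $(g,x,y)\in\Pi_+\times\mathbb R^2$. Hence $\Delta$ is
real-analytic on the convex set $\Pi_+$. We have seen that it vanishes on the
open subset where $\sigma>\alpha$. This subset is not empty: for
$\alpha<s<2a=\alpha+\beta$, the vector $g=-s\zeta/2$ satisfies
$g'=g\in\tilde\Pi$ and $\sigma=s$. So $\Delta$ vanishes identically.
\end{proof}

The upper bound on $\sigma$ in the definition of $\Pi_r$ is needed only for
injectivity.

\begin{Lemma}\label{L33}
For $g\in\Pi_r$ the operator $\cI(\gamma)$ is injective.
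\end{Lemma}

\begin{proof}
By \eqref{Gser} we have, for real $x$ and $y$,
\[
\cS(x,y)=\exp\Big(\sum_{n\ge1}c_n\cos2nrx\cos2nry\Big),\qquad
c_n=\frac{2\sinh2nr(a-\sigma)}{n\sinh nra_+\sinh nra_-}.
\]
As $0<\sigma<a$, the $c_n$ are positive and summable. Expanding the exponential,
we write $\cS$ as a uniformly convergent sum of terms $\phi(x)\phi(y)$ with real
$\phi$. Among these $\phi$ is a nonzero multiple of each $\cos2nrx$, $n\ge0$. If
$IF=0$, then the integrable function $u=P'\rho'F$ satisfies
\[
0=\iint\overline{u(x)}\cS(x,y)u(y)\,dx\,dy=\sum_\phi\Big|\int\phi u\,dx\Big|^2 .
\]
So all cosine coefficients of $u$ vanish, and $F=0$.
\end{proof}

\section{Joint eigenvectors for $\cT(\gamma)$ and $\hA_\pm(\gamma)$,
$g\in\Pi_r$}\label{s4}

What remains is linear algebra. Let $g\in\Pi_r$, so that $g'\in\Pi_r$ as well.
The spaces $N_\delta(\gamma,\lambda)=\ker(\hA_\delta(\gamma)-\lambda)$ are
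finite-dimensional, and their orthogonal sum is $\cH$. By Lemma~\ref{L23} we may
insert eigenvectors in \eqref{weak}. This shows that
$\cI(\gamma)N_\delta(\gamma',\lambda)$ is orthogonal to $N_\delta(\gamma,\nu)$
for $\nu\ne\lambda$. The same holds with $\gamma$ and $\gamma'$ interchanged, so
\begin{equation}\label{maps}
\cI(\gamma)N_\delta(\gamma',\lambda)\subset N_\delta(\gamma,\lambda),\qquad
\cI(\gamma')N_\delta(\gamma,\lambda)\subset N_\delta(\gamma',\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The operator $\cT(\gamma)=\cI(\gamma)\cI(\gamma)^*$ is compact and self-adjoint,
and it is injective by Lemma~\ref{L33}. By \eqref{maps} it leaves each
$N_\delta(\gamma,\lambda)$ invariant. Hence $\cT(\gamma)$ and
$\hA_\delta(\gamma)$ have an ONB of joint eigenvectors. Each eigenspace of
$\cT(\gamma)$ is finite-dimensional, so it is spanned by finitely many of these
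vectors. Thus $\cC(\gamma)$ is the linear span of the ONB, and it is a core for
$\hA_\delta(\gamma)$.

By part (i), each eigenspace of $\cT(\gamma)$ consists of meromorphic functions.
It is invariant under $\hA_\delta(\gamma)$, which acts on it as
$\cA_\delta(\gamma;x)$. When $a_l/a_s\notin\mathbb Z$, this applies to both
values of $\delta$. Since the two A$\Delta$Os commute, they give two commuting
Hermitian matrices on each eigenspace. We diagonalize these simultaneously.
\end{proof}

The same ONB relates the couplings $\gamma$ and $\gamma'$.

\begin{Lemma}\label{L41}
For $g\in\Pi_r$, the operators $\hA_\delta(\gamma)$ and $\hA_\delta(\gamma')$ are
unitarily equivalent, by a unitary that does not depend on $\delta$.
\end{Lemma}

\begin{proof}
Let $(f_n)$ be an ONB that diagonalizes $\cT(\gamma)$ and each
$\hA_\delta(\gamma)$ allowed by \eqref{ratio}. Write $\cT(\gamma)f_n=s_n^2f_n$
with $s_n>0$. The vectors $f_n'=s_n^{-1}\cI(\gamma)^*f_n$ are orthonormal, and
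they are complete because $\cI(\gamma)$ is injective. By \eqref{maps}, the
unitary $f_n\mapsto f_n'$ has the required property.
\end{proof}

\section{Spectral symmetry under the Weyl groups}\label{s5}

We can now combine the $W(D_8)$-invariance of the operators with
Lemma~\ref{L41}.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The ball $\|g\|_2<a$ is invariant under $J$ and $W(D_8)$. On this ball we have
$g,g'\in\tilde\Pi$ and $|\sigma|\le\sqrt8\,\|g\|_2/4<a$.

Suppose $\sigma>0$. Then $g\in\Pi_r$. As $J\gamma=-\gamma'$ and $-1\in W(D_8)$,
part (i) and Lemma~\ref{L41} give the assertion for $w=J$. If $\sigma<0$, we
apply this to $J\gamma$, noting that $\sigma(J\gamma)=-\sigma$. If $\sigma=0$,
then $J\gamma=\gamma$.

Together with part (i), this proves the assertion for every succession of maps
$J$ and elements of $W(D_8)$ that leads through admissible vectors. For real
$\gamma$ the last condition is automatic. Moreover, $J$ and $W(D_8)$ generate
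$W(E_8)$, since each $E_8$ root is either a $D_8$ root or a $W(D_8)$-image of
$\zeta/2$.
\end{proof}

Theorem~\ref{main} is now proved. We add a consequence for the operators
$\cT(\gamma)$, which are themselves not $W(D_8)$-invariant.

\begin{Corollary}\label{C51}
Let $g\in\Pi_r$. If $a_+/a_-$ is irrational, the joint eigenspaces of
$\hA_+(\gamma)$ and $\hA_-(\gamma)$ are one-dimensional. For all $a_+,a_->0$, the
operators $\cT(\gamma)$ and $\cT(w\gamma)$ commute whenever $w\in W(D_8)$,
$w\gamma$ is admissible and $wg\in\Pi_r$.
\end{Corollary}

\begin{proof}
Let $H_1$, $H_2$ be eigenvectors of $\hat A^H$ with the same eigenvalue, and put
\[
\Omega(x)=m(x)\big[H_1(x)H_2(x+i\alpha)-H_2(x)H_1(x+i\alpha)\big].
\]
Since $m(-x-i\alpha)=m(x)$, we have $\Omega(-x-i\alpha)=-\Omega(x)$, and the
eigenvalue equation gives $\Omega(x-i\alpha)=\Omega(x)$. By \eqref{bc}, $\Omega$
has no poles for $-\alpha/2\le\im x\le0$. So it is an elliptic function without
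poles, odd about $-i\alpha/2$, and hence zero. Thus $H_2/H_1$ has period
$i\alpha$.

Within a joint eigenspace, this quotient has both periods $ia_+$ and $ia_-$. For
irrational $a_+/a_-$ it is therefore constant, which proves the first assertion.
In this case $\cT(\gamma)$ and $\cT(w\gamma)$ preserve the same one-dimensional
spaces, by \eqref{maps} and Theorem~\ref{main}(i). These spaces span $\cH$, so
the operators commute. The rational case follows, since the integral kernels are
continuous in $(a_+,a_-)$ and the inequalities defining $\Pi_r$ are strict.
\end{proof}

\appendix

\section{The functions $E$, $G$, $Q_\pm$ and $R_\pm$}\label{sA}

The elliptic gamma function $G$ was introduced in~\cite{R97}. It and the related
functions are defined by
\begin{gather*}
E(x)=\prod_{k,l\ge0}\big(1-e^{-2irx-(2k+1)ra_+-(2l+1)ra_-}\big),\qquad
G(x)=E(x)/E(-x),\\
Q_\delta(x)=\prod_{k\ge1}\big(1-e^{-2irx-(2k-1)ra_\delta}\big),\qquad
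R_\delta(x)=Q_\delta(x)Q_\delta(-x).
\end{gather*}
All of the following can be read off from these products. Each of the functions
is $\pi/r$-periodic and satisfies $\overline{F(x)}=F(-\bar x)$. Modulo $\pi/r$,
the zeros of $E$ and $G$ are the points $i(a+ka_++la_-)$ with $k,l\ge0$, and the
poles of $G$ are their negatives. The zeros of $Q_\delta$ are the points
$i(k-1/2)a_\delta$ with $k\ge1$. We have
\begin{equation}\label{Gade}
\frac{E(x+ia_{-\delta}/2)}{E(x-ia_{-\delta}/2)}=Q_\delta(x),\qquad
\frac{G(x+ia_{-\delta}/2)}{G(x-ia_{-\delta}/2)}=R_\delta(x),
\end{equation}
and, for $j\ge1$,
\begin{equation}\label{Rade}
\frac{Q_\delta(x+ija_\delta/2)}{Q_\delta(x-ija_\delta/2)}
=\prod_{k=1}^j\big(1-e^{-2irx+(j+1-2k)ra_\delta}\big),\qquad
\frac{R_\delta(x+ija_\delta/2)}{R_\delta(x-ija_\delta/2)}=(-e^{-2irx})^j .
\end{equation}
Expanding the logarithms of the factors gives
\begin{equation}\label{Gser}
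G(x)=\exp\Big(i\sum_{n\ge1}\frac{\sin2nrx}{2n\sinh nra_+\sinh nra_-}\Big),
\qquad|\im x|<a .
\end{equation}

\section{Entireness of the eigenfunctions}\label{sB}

Meromorphy of the eigenfunctions was enough for the main text. Here we show that
the functions $H=Cf$ have no poles at all. We use the notation of
Section~\ref{s2} for the smaller step size. By Section~\ref{s4}, the result
applies to all $f\in\cC(\gamma)$ when $g\in\Pi_r$.

\begin{Theorem}
Let $g\in\tilde\Pi$ and $\alpha<\beta\ne2\alpha$. Then every eigenvector $H$ of
$\hat A^H$ is entire.
\end{Theorem}

\begin{proof}
With $U(x)=C(x)/C(x-i\alpha)=V(x)P(x)/P(x-i\alpha)$, the eigenvalue equation is
\begin{equation}\label{ade}
U(-x)H(x+i\alpha)=(\lambda-V_b(x))H(x)-U(x)H(x-i\alpha).
\end{equation}
By \eqref{Gade}, $U$ arises from the first fraction in \eqref{V} when its
numerator is replaced by $\prod_\mu Q(x-i\alpha/2\pm i\gamma_\mu)$. This product
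has no zeros for $\im x\le0$. The three families of points $\omega_j$,
$\omega_j-i\alpha/2$ and $\omega_j+i\alpha/2$ are disjoint. They contain all
poles of the coefficients in \eqref{ade}, modulo $\pi/r$, and these poles are
simple. In the upper half plane, $U(-x)$ has no zeros, and it has a pole at every
point of the first two families.

Let $u_j$, $v_j$, $b_j$ be the residues of $U$, $V$, $V_b$ at
$\omega_j+i\alpha/2$. Then $b_{j+2}=b_j$, and \eqref{Vb} gives
\[
b_j=-\frac{e^{-2jr\beta}\prod_\mu e^{jr\gamma_\mu}R(i\gamma_\mu-\omega_j)}
{2R'(i\beta/2)R(i\alpha+i\beta/2)},\qquad j=0,1 .
\]
Comparing this with \eqref{V}, we find $v_j=-e^{4jr(\sigma-a)}b_j$ for $j=0,1$.
By \eqref{Vper} it then holds for all $j$. The numerators of $U$ and $V$ agree at
$\omega+i\alpha/2$, and evenness of $P$ gives
$U(\pm x+i\alpha/2)=V(\pm x+i\alpha/2)$. Hence
\begin{equation}\label{uu}
u_0=-b_0,\qquad u_ju_{-j}=v_jv_{-j}=b_j^2 .
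\end{equation}

Suppose that $H$ has poles, and let $x_0+i\alpha$ be one with least positive
imaginary part. By Lemma~\ref{L23}, $\im x_0>0$. At $x_0$ the left side of
\eqref{ade} has a pole, while the right side has at most a simple one. So $U(-x)$
is regular at $x_0$, which forces $x_0\equiv\omega_j+i\alpha/2$ with $j\ge0$, and
\begin{equation}\label{contra}
b_jH(x_0)+u_jH(x_0-i\alpha)\ne0 .
\end{equation}
For $j=0$ this contradicts \eqref{uu} and evenness of $H$. For $j>0$ the point
$x_0-i\alpha$ lies in the upper half plane. Taking residues in \eqref{ade} at this
point, we get
\[
u_{-j}H(x_0)+b_jH(x_0-i\alpha)=0,\qquad u_{-j}\ne0 .
\]
Multiplying by $b_j/u_{-j}$ and using \eqref{uu}, we again contradict
\eqref{contra}.
\end{proof}

\end{document}
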